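# The Price of Combining All Monotone Randomization Tests for Quantiles of Individual Treatment Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

How much evidence does an analyst lose by declining to choose a test statistic? Kim, Su, Bowers and Li (2026) calibrate the smallest of finitely many rank-based $p$-values for a quantile of individual treatment effects, and find by simulation that little is lost. We answer the question for the class of all valid monotone tests. First, we replace their bound on the type-I error by its exact worst-case value. This never increases their $p$-value, and it handles quantiles among all units without a Bonferroni correction. Second, we construct a test with no tuning parameter. In an experiment with $n$ units and $S$ strata, if any valid monotone test reports a $p$-value $e^{-x}$, this test reports at most $\exp\{-x+C\Psi_S(x)\}$, where
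$$\Psi_S(x)=\min\big\{x,\ \big(S^2x\log^2(en/x)\big)^{1/3}\big\}.$$
For arms and strata of comparable sizes, a matching lower bound shows that only the constant $C$ can be improved. An explicit variant has the same guarantee, needs neither stratum weights nor integer programming, and gives simultaneous confidence bands.

## 1. Introduction

### 1.1 Individual treatment effects and the choice of a test

How many units did a treatment help? The answer is a feature of the distribution of individual effects, which an experiment identifies only partially (Heckman et al., 1997). Caughey et al. (2023) showed that rank tests nevertheless give finite-sample confidence limits for its quantiles, using randomization alone. Su and Li (2024) treated stratified designs. Chen and Li (2026) improved the limits by analyzing the two arms separately and pooling the results.

These methods require a statistic, and the conclusions can depend heavily on which one is used. Kim et al. (2026) therefore combine several rank sum statistics and prove that the combination is valid. Their evidence that it performs about as well as its best component is numerical, and they ask for theory on which statistics to combine and with what weights. Du and Li (2026) subsequently proved that, under complete randomization, the Kolmogorov–Smirnov statistic gives limits that asymptotically reach the sharp partial-identification bounds. Neither paper bounds how far the reported $p$-value can be from the best one available on the same data.

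### 1.2 Our contribution

We show that all monotone tests can be combined at once, and we determine the cost.

Theorem 1 gives the exact worst-case error of any minimum $p$-value, sharpening Theorem 1 of Kim et al. (2026). Theorem 2 computes the minimum over all valid monotone rank tests and shows that its calibration is exactly minimax. Theorems 3 and 4, the main results, determine the order of the logarithmic cost of this calibration. Theorem 5 attains that order with an explicit $p$-value computable in $O(n^3)$ operations.

Several ingredients have precedents. Calibrating an ordering by its worst-case tail probability goes back to Buehler (1957). Deleting the units that may violate a hypothesis is familiar from closed testing (Goeman and Solari, 2011). Dominance of lattice paths was used in two-sample testing by Narayana (1979) and Di Bucchianico and Loeb (1995), and isotonic rank statistics were studied by Chacko (1963). Corwin and Parekh (2019) count the paths on one side of a curve to first order; we need a uniform second-order bound, which we obtain by a blocking argument in the manner of Mogul'skii (1974). Cube-root terms of this kind also occur for Brownian motion above a curved barrier (Ferrari and Spohn, 2005) and in online isotonic regression (Kotłowski et al., 2016).

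Section 2 sets up the problem. Sections 3 and 4 treat completely randomized and stratified experiments. Section 5 gives an exact numerical comparison, and Section 6 discusses what remains open. The proofs are in the supplementary material.

## 2. Framework and Notation

### 2.1 Potential outcomes and treatment assignment

Unit $i\in\{1,\dots,n\}$ has fixed real potential outcomes $Y_i(1)$ and $Y_i(0)$, effect $\tau_i=Y_i(1)-Y_i(0)$, assignment $Z_i\in\{0,1\}$, and observed outcome $Y_i=Y_i(Z_i)$. A *population* is a table of all the potential outcomes.

A completely randomized experiment (CRE) treats a uniformly chosen set of $n_1$ units and leaves $n_0=n-n_1$ controls, with $n_1,n_0\ge1$. A stratified randomized experiment (SRE) runs independent CREs in $S$ strata, with $n_{s1}$ treated units among the $n_s$ units of stratum $s$. In an SRE, $n_1$ and $n_0$ denote the total arm sizes.

### 2.2 Hypotheses on treatment effect quantiles

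Let $n_1(c)$ and $n_0(c)$ count the treated and the control units with $\tau_i>c$. For a nonempty set $\mathcal A\subset\{0,\dots,n_1\}\times\{0,\dots,n_0\}$, consider
$$H_{\mathcal A,c}:\ (n_1(c),n_0(c))\in\mathcal A .$$
Three choices of $\mathcal A$ give the quantile hypotheses.

- The set $\{(a,b):a\le n_1-k\}$ gives $H^1_{k,c}$: the $k$th smallest effect among treated units is at most $c$.
- The set $\{(a,b):b\le n_0-k\}$ gives the analogue $H^0_{k,c}$ for control units.
- The set $\{(a,b):a+b\le n-k\}$ gives $H_{k,c}:\tau_{(k)}\le c$, which concerns all units.

As in Chen and Li (2026), a $p$-value is *valid* for $H$ if $\mathbb P(p\le\alpha\text{ and }H\text{ holds})\le\alpha$ for every $\alpha$ and every population.

List the $Z_i$ in decreasing order of $Y_i-cZ_i$, breaking ties by decreasing index. This produces a binary *word* $w_c$. For words with the same length and the same number of ones, write $v\preceq v'$ if every partial sum of $v'$ is at least the corresponding partial sum of $v$. A set $\mathcal U$ of words is an *upper set* if $v\in\mathcal U$ and $v\preceq v'$ imply $v'\in\mathcal U$. In an SRE, $w_c$ consists of one word per stratum, and the order is taken stratum by stratum.

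We call a $p$-value *monotone* if it is of one of two types.

- **Rank type.** It is a nonincreasing function of $w_c$.
- **Outcome type.** It is a function of the sorted outcomes in each arm and stratum, nonincreasing in the treated outcomes and nondecreasing in the control outcomes. Comparisons with this type are made at data where the $Y_i-cZ_i$ are distinct.

### 2.3 Existing approaches and their limitations

To test $H^1_{k,c}$ in a CRE, the papers cited above move the first $n_1-k$ ones of $w_c$ to the end of the word. They then refer an increasing rank statistic to its distribution under the sharp null. The resulting $p$-values are monotone.

Kim et al. (2026) take the minimum $p^{1,\min}_{k,c}$ of finitely many such $p$-values and prove
$$\mathbb P(p^{1,\min}_{k,c}\le u\text{ and }H^1_{k,c}\text{ holds})\le\overline F(u),\tag{1}$$
where $\overline F$ is the distribution function of the minimum $p$-value for the sharp null. The bound does not depend on $k$, and it can be far from attained. Inference for all units then pools the two arms at level $2\alpha$. The test of Du and Li (2026) uses the same kind of calibration and pooling. Section 5 shows that this can cost a factor exponential in $n$, whichever rank statistics are used.

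## 3. Combining All Monotone Tests in Completely Randomized Experiments

### 3.1 Exact calibration of a minimum $p$-value

Mark $M$ units. Let $K$ be the number of marked units that are treated, and let $V$ list the assignments of the unmarked units in a fixed order. The law $\mathbb P_M$ of $(K,V)$ is
$$\mathbb P_M(K=a,V=y)=\binom Ma\Big/\binom n{n_1}$$
for each word $y$ of length $n-M$ with $n_1-a$ ones. Put $W=1^KV0^{M-K}$, where exponents denote repeated letters. This is the word we observe if the marked units have very large treated outcomes and very small control outcomes, while all other effects equal $c$. Define
$$\operatorname{size}(\mathcal U)=\max_{0\le M\le n}\mathbb P_M\{W\in\mathcal U,\ (K,M-K)\in\mathcal A\}.\tag{2}$$

**Theorem 1.** Consider a CRE and any $H_{\mathcal A,c}$.

(i) For every upper set $\mathcal U$, the maximum over populations of $\mathbb P(w_c\in\mathcal U\text{ and }H_{\mathcal A,c}\text{ holds})$ equals $\operatorname{size}(\mathcal U)$. For $H_{k,c}$, the maximum in (2) occurs at $M=n-k$.

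(ii) Let $T$ be a nonincreasing function of the word, and put $F_T(u)=\operatorname{size}\{T\le u\}$. Then $F_T(T(w_c))$ is a valid $p$-value. It is no larger than any valid $p$-value that is a nondecreasing function of $T(w_c)$.

With $T=p^{1,\min}_{k,c}$, the theorem replaces $\overline F$ in (1) by the smallest possible bound, $F_T\le\overline F$. It also applies directly to $H_{k,c}$, where calibration involves the single law $\mathbb P_{n-k}$.

### 3.2 The minimum over all monotone rank tests

Let $D(v)$ be the number of words $v'\succeq v$. Let $w^{a,b}$ be $w$ with its first $a$ ones and its last $b$ zeros deleted. Define
$$r_{a,b}(w)=\binom{a+b}{a}\frac{D(w^{a,b})}{\binom n{n_1}},\qquad q(w)=\max_M\sum_{(a,b)\in\mathcal A:\ a+b=M}r_{a,b}(w).\tag{3}$$
Write $F=F_q$. The proposed $p$-value is
$$p^*=F(q(w_c)).$$

**Theorem 2.** Consider a CRE and any $H_{\mathcal A,c}$.

(i) For every $w$, $q(w)$ is the minimum of $p'(w)$ over all valid rank-type $p$-values $p'$.

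(ii) The $p$-value $p^*$ is valid, and $p^*\le F(p')$ for every such $p'$.

(iii) Let $g$ be nondecreasing. If some valid $p$-value, of any form, is at most $g(p')$ for every such $p'$ and every data set, then $g\ge F$.

Thus $F(u)/u$ is the exact minimax price of choosing a rank test after seeing the data. Each count $D(v)$ takes $O(n^2)$ additions by the usual lattice-path recursion. The function $F$ can be approximated by simulating from $\mathbb P_M$.

### 3.3 The size of the price

The class of monotone tests is so large that the price might be expected to absorb all the evidence. The next theorem shows that it does not. For $0<x\le n$, let
$$\Psi_S(x)=\min\big\{x,\ \big(S^2x\log^2(en/x)\big)^{1/3}\big\}.$$
This range of $x$ suffices, because every valid monotone $p$-value is at least $2^{-n}$ (Lemma A2).

**Theorem 3.** Consider a CRE.

(i) There is an absolute constant $C$ such that, for every $H_{\mathcal A,c}$ and $0<x\le n$,
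$$F(e^{-x})\le\exp\{-x+C\Psi_1(x)\}.$$
The same quantity bounds $p^*$ at every data set where some valid monotone $p$-value, of either type, is at most $e^{-x}$.

(ii) For each $\epsilon>0$ there are constants $c_\epsilon,C_\epsilon>0$ with the following property. If $n_1,n_0,k\ge\epsilon n$ and $C_\epsilon\le x\le c_\epsilon n$, then for $H_{k,c}$,
$$F(e^{-x})\ge\exp\{-x+c_\epsilon\Psi_1(x)\}.$$

(iii) Under the conditions of (ii) with $k=n$, let $p$ be any valid $p$-value for $H_{n,c}$ or $H^1_{n_1,c}$. There is a data set at which $p\ge\exp\{-x+c_\epsilon\Psi_1(x)\}$, while a rank sum test with nondecreasing scores has $p$-value at most $e^{-x}$.

Part (i) holds on every data set, and the competing test may be selected with hindsight. The loss in the log $p$-value is never more than $O(n^{1/3})$. Its relative size tends to zero whenever $x/\log n\to\infty$.

Part (iii) shows that, for the largest effect, competing only with rank sum statistics already costs the same order. Admitting every other monotone test changes only the constant.

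## 4. Combining All Monotone Tests in Stratified Randomized Experiments

### 4.1 Calibration and its price

In an SRE, mark $M_s$ units in stratum $s$ and take the product of the laws $\mathbb P_{M_s}$. In (2), maximize over $(M_1,\dots,M_S)$ and require that the totals $\big(\sum_sK_s,\sum_s(M_s-K_s)\big)$ lie in $\mathcal A$. Set $q(w)=\operatorname{size}\{v:v\succeq w\}$, which agrees with (3) when $S=1$. Define $F$ and $p^*$ as before.

**Theorem 4.** Theorems 1 and 2 hold under the SRE, with $M=\sum_sM_s$. Theorem 3(i) holds with $\Psi_S$ in place of $\Psi_1$. Theorem 3(ii) and (iii) hold with $\Psi_S$ and stratified rank sum tests, under the conditions
$$n_{s1},n_{s0}\ge\epsilon n_s,\quad n_s\ge\epsilon n/S\quad(1\le s\le S),\qquad k\ge\epsilon n,\qquad C_\epsilon S\le x\le c_\epsilon n .$$

The upper bound places no condition on the strata. Its competitors include all choices of stratum weights and rank transformations, and both combination schemes of Kim et al. (2026). If $S=o(n)$ and some valid monotone $p$-value decays exponentially in $n$, then $p^*$ decays at least at the same exponential rate.

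### 4.2 An explicit $p$-value

Exact calibration in an SRE requires a search over allocations of the marked units. The following variant avoids both this search and simulation.

For a word $v$, let $\theta_1\ge\theta_2\ge\cdots$ be the unit increments of the least concave majorant of its partial sums, that is, its decreasing isotonic regression. Put
$$\operatorname{Ent}(v)=\sum_ih(\theta_i),\qquad h(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta).$$
Define $\tilde r_{a,b}$ as in (3), with $e^{\operatorname{Ent}}$ in place of $D$ and with the sizes of the stratum concerned. Let
$$\tilde R=\max\Big\{\prod_s\tilde r_{a_s,b_s}(w_{c,s}):\ \Big(\sum_sa_s,\sum_sb_s\Big)\in\mathcal A\Big\}.$$
For $0<\lambda\le1$, let
$$\beta_m(\lambda)=3\log(m+1)+\lambda^{-1/2}\{5+2\log(1+m\lambda^{3/2})\},\qquad B(\lambda)=\sum_s\beta_{n_s}(\lambda).$$
The explicit $p$-value is
$$\tilde p=G(\tilde R),\qquad G(u)=\min\Big\{1,\ \min_{\lambda\in\{1,1/2,\dots,1/n\}}u^{1-\lambda}e^{B(\lambda)}\Big\}.$$

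**Theorem 5.** Under the SRE, $\tilde p$ is valid for $H_{\mathcal A,c}$. There is an absolute constant $C$ such that, whenever some valid monotone $p$-value is at most $e^{-x}$ with $0<x\le n$,
$$\min\{1,(n+1)\tilde p\}\le\exp\{-x+C\Psi_S(x)\}.$$

The strata enter through a product, so no weights are needed. Pooling adjacent violators gives all the $\tilde r_{a,b}$ in $O(\sum_sn_s^3)$ operations. For the three quantile hypotheses, the constraint in $\tilde R$ involves a single total. The knapsack recursion used by Su and Li (2024) then finds $\tilde R$ in $O(n^2)$ further operations.

### 4.3 Confidence intervals and simultaneous bands

**Corollary 1.** Consider a CRE or an SRE, and let $0<\alpha<1$.

(i) For fixed $k$, the set of $c$ at which $p^*$ for $H_{k,c}$ exceeds $\alpha$ is a one-sided $1-\alpha$ confidence interval for $\tau_{(k)}$.

(ii) Reject every $H_{\mathcal A,c}$ with $(n+1)\tilde p\le\alpha$. With probability at least $1-\alpha$, no true hypothesis is rejected, over all $\mathcal A$ and $c$.

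(iii) If $0<x\le n$ and $x-C\Psi_S(x)\ge\log(1/\alpha)$, the procedure in (ii) rejects every hypothesis that any valid monotone test rejects at level $e^{-x}$.

Part (ii) gives simultaneous lower limits for all quantiles among treated, control and all units. In a CRE, part (iii) makes these limits at least as high as those of every valid monotone method run at the pointwise level $\alpha^2n^{-C'}$, for an absolute constant $C'$.

## 5. An Exact Numerical Comparison

Take a CRE with $n_1=n_0=10$ and $c=0$, in which every treated outcome exceeds every control outcome. There are $\binom{20}{10}=184756$ assignments.

For $H^1_{5,0}$, the existing Wilcoxon $p$-value exceeds $1/2$, because the imputed word is $1^50^{10}1^5$. Recalibrating the same statistic by Theorem 1 gives $3003/184756\approx0.016$.

For the hypothesis that at most 13 units benefited,
$$p^*=\sum_{a=3}^{10}\binom{13}{a}\Big/184756=8008/184756\approx0.043 .$$
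So at least 14 units benefited, with 95% confidence.

Now consider the pooled procedure with any increasing rank statistics. To test that at most $m$ treated units benefited, it imputes the word $1^{10-m}0^{10}1^m$. Exactly $\binom{10+m}{m}$ words dominate this one, so the $p$-value is at least $\binom{10+m}{m}/184756$. This exceeds $0.025$ at $m=6$. The pooled 95% limit, which is also simultaneous in $c$, is therefore at most $6+6=12$.

The gap grows exponentially. Let $n$ be a multiple of four, with equal arms and the same complete separation, and test that at most half the units benefited. Then
$$p^*=2^{n/2}\Big/\binom n{n/2}\approx e^{-0.347n},$$
whereas the pooled procedure cannot reject at a level below
$$\binom{3n/4}{n/4}\Big/\binom n{n/2}\approx e^{-0.216n}.$$
Both approximations are to first order in the exponent. Hence no choice of rank statistics, including the Kolmogorov–Smirnov statistic, gives the pooled procedure the guarantee of Theorem 3(i).

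## 6. Conclusion and Discussion

What does it cost to leave the statistic unchosen? The exact minimax factor is $F(u)/u$, and under the conditions of Theorem 4 its logarithm has order $\Psi_S(\log(1/u))$.

The price is small relative to strong evidence, but it can matter at conventional levels. An analyst with a preferred valid rank-type $p$-value $p'$ can apply Theorem 1 to $T=\min(p',p^*)$. The result is at most twice the smaller of the two.

Our results have several limits.

- The constants in the upper and lower bounds do not match.
- The lower bound assumes comparable arms and strata. For treated-unit hypotheses it covers only the largest effect.
- We make no comparison with nonmonotone tests.
- The explicit $\tilde p$ is conservative in small samples, where $p^*$ is the better choice.
- Theorem 1 improves each individual test. The bands of Corollary 1(ii) need not dominate earlier bands at the same level.

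# Supplementary Material: Proofs

We prove the theorems for the SRE; the CRE is the case $S=1$. Lemmas A3–A5 concern a single stratum, whose sizes we write as $n,n_1,n_0$, with $\kappa=n_1/n$. The notation $\lesssim$ hides an absolute constant, except in Section A5, where the constant may depend on $\epsilon$.

We use the standard Stirling bounds
$$(2j)^{-1/2}\le\omega_{j,m}:=\binom jm e^{-jh(m/j)}\le\min\big\{1,\ (2\pi m(j-m)/j)^{-1/2}\big\}.\tag{S1}$$
Since $\binom{a+b}a\kappa^a(1-\kappa)^b\le1$, they give
$$\binom{a+b}a\Big/\binom n{n_1}\le\sqrt{2n}\;\kappa^{n_1-a}(1-\kappa)^{n_0-b}.\tag{S2}$$
Let $P_\kappa$ be the law of independent Bernoulli$(\kappa)$ letters, and let $\mathrm{KL}$ be the Bernoulli Kullback–Leibler divergence. With $\theta$ as in Section 4.2, put
$$\Lambda(v)=\sum_i\mathrm{KL}(\theta_i\|\kappa)=-\operatorname{Ent}(v)-\log P_\kappa(v).$$

## A1. The least favorable populations

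Let $z_i(v)$ be the number of zeros before the $i$th one of $v$. Then $v\preceq v'$ if and only if $z_i(v')\le z_i(v)$ for all $i$. If $v$ has $m$ zeros, then $z_i(v^{a,b})=\min\{z_{a+i}(v),m-b\}$. Hence
$$1^ay0^b\succeq v\iff y\succeq v^{a,b}.\tag{S3}$$

**Lemma A1.** Mark a fixed set of units that contains all those with $\tau_i>c$. In each stratum, order the unmarked units by decreasing $(Y_i(0),i)$ to form $V_s$. Then, for every assignment,
$$w_{c,s}\preceq W_s=1^{K_s}V_s0^{M_s-K_s}.$$
For each $(M_s)$, there is a population in which equality always holds and the marked units are exactly those with $\tau_i>c$.

*Proof.* Move the marked treated units to the front of the word and the marked controls to the back. For each unmarked treated unit, raise $Y_i-c$ to $Y_i(0)$. Every such change moves a one forward or a zero backward, so no partial sum decreases. The final word is $W_s$.

For equality, give the unmarked units effect $c$. Give the marked units values $Y_i(1)-c$ above, and values $Y_i(0)$ below, all the unmarked control outcomes. ∎

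**Proof of Theorem 1.** Marking exactly the units with $\tau_i>c$, Lemma A1 gives both the bound in (i) and its attainment. Under $H_{k,c}$, the marked set can be enlarged to size $n-k$, which proves the last claim of (i).

For (ii), the set $\{F_T(T)\le\alpha\}$ is either empty or equal to an upper set $\{T\le u\}$ with $F_T(u)\le\alpha$. Validity follows from (i). If $g(T)$ is valid and $g$ is nondecreasing, then $\{T\le u\}\subset\{g(T)\le g(u)\}$. Hence $F_T(u)\le g(u)$. ∎

**Proof of Theorem 2.** By (S3), $\mathbb P_M(K=a,W\succeq w)=r_{a,M-a}(w)$. Thus (3) equals $\operatorname{size}\{v\succeq w\}$, which is nonincreasing in $w$.

A valid rank-type $p'$ is at most $p'(w)$ on $\{v\succeq w\}$, so $p'(w)\ge q(w)$ by Theorem 1(i). Conversely, the $p$-value equal to $q(w)$ on that set and to one elsewhere is valid and of rank type. This proves (i), and (ii) follows from Theorem 1(ii).

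In (iii), the given $p$-value is at most $g(q)$ by (i). It is therefore at most $g(u)$ on $\{q\le u\}$, and its validity gives $F(u)\le g(u)$. ∎

Let $R$ be defined like $\tilde R$, with $r$ in place of $\tilde r$.

**Lemma A2.** We have $2^{-n}\le R\le q(w_c)\le R\prod_s(n_s+1)$. Every valid monotone $p$-value is at least $R$.

*Proof.* The quantity $q$ is a maximum of sums. Each sum has at most $\prod_s(n_s+1)$ terms, and $R$ is the largest term occurring in any of them. Also $r_{a,b}\ge2^{-n_s}$ in stratum $s$. Theorem 2(i) now covers the rank type.

For an outcome-type $p'$, take $(a_s,b_s)$ attaining $R$. In stratum $s$, delete the $a_s$ largest treated outcomes and the $b_s$ smallest control outcomes. Build a population whose unmarked units have effect $c$ and control outcomes equal to the remaining values $Y_i-cZ_i$. Add $a_s+b_s$ marked units with effects above $c$, with $Y(1)$ above all observed outcomes, and with $Y(0)$ below them.

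With probability $R$, we have $K_s=a_s$ and $V_s\succeq w_{c,s}^{a_s,b_s}$ in every stratum. On this event the hypothesis holds. Moreover, every treated order statistic is at least its observed value, and every control order statistic is at most its observed value. So $p'$ is at most its observed value on the event, and validity makes that value at least $R$. ∎

## A2. A moment bound

**Lemma A3.** Let $\rho=\binom MKe^{\operatorname{Ent}(V)}/\binom n{n_1}$. For all $M$ and $0<\lambda\le1$,
$$\mathbb E_M\,\rho^{-(1-\lambda)}\le e^{\beta_n(\lambda)}.$$

*Proof.* Put $N=n-M$. The word $V$ determines $K$, so (S2) gives
$$\mathbb E_M\,\rho^{-(1-\lambda)}\le(n+1)A_N,\qquad A_N=\sum_{v\in\{0,1\}^N}P_\kappa(v)e^{(1-\lambda)\Lambda(v)}.$$

We use the following formula of Bizley (1954). Let $j\ge1$ and $0\le m\le j$ be coprime. Let $N_l$ count the words of length $lj$ with $lm$ ones whose partial sums never exceed the chord. Then
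$$\sum_{l\ge0}N_lt^l=\exp\Big\{\sum_{l\ge1}\binom{lj}{lm}\frac{t^l}{lj}\Big\}.$$
The formula is immediate for slopes zero and one.

Cutting a word at the corners of its concave majorant factors it uniquely into such words, with strictly decreasing slopes. The summand in $A_N$ is multiplicative over these factors. Multiplying Bizley's formula over all slopes gives
$$\sum_{N\ge0}A_Nz^N=\exp\Big\{\sum_{j\ge1}\frac{c_jz^j}j\Big\},\qquad c_j=\sum_{m=0}^j\omega_{j,m}e^{-\lambda j\mathrm{KL}(m/j\|\kappa)}.\tag{S4}$$

To bound $c_j$, let $\phi(\theta)=\arcsin\sqrt\theta$. Jensen's inequality gives
$$\mathrm{KL}(\theta\|\kappa)\ge-2\log\cos\{\phi(\theta)-\phi(\kappa)\}\ge\{\phi(\theta)-\phi(\kappa)\}^2.$$
For every interval $I\subset[0,\pi/2]$,
$$\sum_{m:\ \phi(m/j)\in I}\omega_{j,m}\le2+\sqrt{2j/\pi}\,|I|.$$
Indeed, the first and last terms are at most one. For each other term, use (S1) and bound the convex function $\{\theta(1-\theta)\}^{-1/2}=2\phi'(\theta)$ at $m/j$ by its average over $[(m-\frac12)/j,(m+\frac12)/j]$. Integrating over the level sets of $e^{-\lambda j\{\phi-\phi(\kappa)\}^2}$ yields
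$$c_j\le2+\min\big\{\sqrt{\pi j/2},\ \sqrt{2/\lambda}\big\}.$$

Take $z=e^{-\gamma}$ in (S4), with $\gamma=1/(n\sqrt\lambda)$, and split the sum at $j=1/\lambda$. We have
$$\sum_{j\ge1}\frac{e^{-\gamma j}}j\le\log(1+1/\gamma),\qquad\sum_{j>1/\lambda}\frac{e^{-\gamma j}}j\le1+\int_{\gamma/\lambda}^\infty\frac{dt}{t(1+t)}=1+\log(1+\lambda/\gamma).$$
Therefore
$$\log A_N\le\lambda^{-1/2}+2\log(n+1)+\sqrt{2\pi/\lambda}+\sqrt{2/\lambda}\,\{1+\log(1+n\lambda^{3/2})\}.$$
Since $1+\sqrt{2\pi}+\sqrt2<5$, the lemma follows. ∎

## A3. Counting the dominating words

**Lemma A4.** There is an absolute constant $C$ such that, for every word $v$ of length at most $n$ and every $0<\lambda\le1$,
$$\log D(v)\ge\operatorname{Ent}(v)-\lambda\Lambda(v)-C\beta_n(\lambda).$$

*Proof.* Deleting the initial run of ones and the final run of zeros preserves $D$ and $\operatorname{Ent}$, and does not increase $\Lambda$. If nothing remains, the claim is trivial. So assume that $v$ has length $N\ge1$ and that all $\theta_i\in[1/n,1-1/n]$. Then $\psi_i=\operatorname{logit}\theta_i$ is nonincreasing, and $|\psi_i|\le\log n$.

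Let $\xi$ have independent Bernoulli$(\theta_i)$ letters, with law $Q$. Put $X_i=\sum_{j\le i}(\xi_j-\theta_j)$.

*Step 1: reduction to a random walk event.* Suppose that an event $\mathcal E$ and a number $A\ge\log n$ satisfy $-\log Q(\mathcal E)\lesssim A$, and that on $\mathcal E$,
$$\min_iX_i\ge-C_0,\qquad|X_N|\le C_0,\qquad\sum_{i<N}(\psi_i-\psi_{i+1})X_i\lesssim A,\tag{S5}$$
where $C_0$ is an absolute integer. Summation by parts gives
$$\log Q(\xi)=-\operatorname{Ent}(v)+\sum_{i<N}(\psi_i-\psi_{i+1})X_i+\psi_NX_N.$$
Hence $\log|\mathcal E|\ge\operatorname{Ent}(v)-O(A)$.

Given $\xi\in\mathcal E$, change its first $C_0$ zeros to ones, or all of them if there are fewer. Its partial sums are now at least those of $v$. Next change its last ones to zeros until its total equals that of $v$. The result dominates $v$, and at most $3C_0$ letters have changed. This map is at most $(n+1)^{3C_0}$-to-one, so
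$$\log D(v)\ge\operatorname{Ent}(v)-O(A).\tag{S6}$$

*Step 2: one block.* There are absolute constants $\ell_0\ge2$ and $p_0>0$ with the following property. Let $d\ge\ell_0$ and $d'\in[d/4,4d]$. Consider a walk with independent centered steps, bounded by one in absolute value, whose total variance is within one of $d$. If the walk starts in $[\sqrt d,2\sqrt d]$, then with probability at least $p_0$ it stays in $[0,5\sqrt d]$ and ends in $[\sqrt{d'},2\sqrt{d'}]$.

If this failed, there would be a sequence of such walks with $d\to\infty$ and probabilities tending to zero. Pass to a subsequence along which the rescaled starting point and $d'/d$ converge. The invariance principle under Lindeberg's condition (Prokhorov, 1956) says that the rescaled walks, timed by accumulated variance, converge weakly to Brownian motion. The corresponding open event has positive Brownian probability, which is a contradiction.

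*Step 3: choice of blocks.* Put $u_i=\sum_{j\le i}\theta_j(1-\theta_j)$ and $\bar u=u_N$. If $\bar u<2\ell_0$, Kolmogorov's maximal inequality gives (S5) with $A=\log n$, and the lemma follows.

Otherwise write $\bar u=2^{J+1}\ell$, with $J\ge0$ and $\ell\in[\ell_0,2\ell_0)$. For $1\le l\le J$, define
$$t_l=2^{l-1}\ell,\qquad\nu_l=\sum_{i<N:\ t_l\le u_i\le\bar u-t_l}(\psi_i-\psi_{i+1}),\qquad\mu_l=1+(t_l\nu_l^2)^{1/3},$$
$$m_l=\min\Big\{2^{l-1},\ \big\lceil\max_j2^{-|l-j|}\mu_j\big\rceil\Big\}.$$
Partition $(0,\bar u]$ into blocks as follows. The two end intervals of length $\ell$ are blocks. Each of $(t_l,2t_l]$ and $(\bar u-2t_l,\bar u-t_l]$ is cut into $m_l$ equal blocks.

Every block has length at least $\ell$. The lengths of neighboring blocks differ by a factor of at most four. The number of blocks is $\lesssim1+\sum_l\mu_l$. A block at level $l$ has length at most $\max(\ell,t_l/\mu_l)$.

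Assign step $i$ to the block containing $u_i$. Apply Step 2 successively to the walk $\sqrt\ell+X_i$, with $d$ the length of the current block and $d'$ that of the next. For the last block take $d'=\ell$. The resulting event $\mathcal E$ satisfies $-\log Q(\mathcal E)\lesssim1+\sum_l\mu_l$. On it, $X_i\ge-\sqrt\ell$ for all $i$, $|X_N|\le\sqrt\ell$, and
$$\sum_{i<N}(\psi_i-\psi_{i+1})X_i\le10\sqrt\ell\log n+5\sum_l\nu_l\sqrt{t_l/\mu_l}\lesssim\log n+\sum_l\mu_l .$$
Since $J\lesssim\log n$, (S6) holds with
$$A=\log n+\sum_l(t_l\nu_l^2)^{1/3}.$$

*Step 4: bounding $A$.* If $\nu_l>0$, write $\nu_l=\psi_i-\psi_{i'+1}$, where $i$ and $i'$ are the first and last indices in its sum. Monotonicity gives
$$t_l\le u_i\le n(1-\theta_i)\le ne^{-\psi_i},\qquad t_l\le\bar u-u_{i'}\le n\theta_{i'+1}\le ne^{\psi_{i'+1}}.$$
Consequently,
$$\nu_l\le2\log(n/t_l).\tag{S7}$$

Let $\Delta_j=|\psi_j-\operatorname{logit}\kappa|$. The logarithm of the Bernoulli variance is 1-Lipschitz in the logit. Taylor's formula with integral remainder therefore gives
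$$\mathrm{KL}(\theta_j\|\kappa)\ge\theta_j(1-\theta_j)\min(\Delta_j,1)^2/(2e).$$
View $\Delta_j$ as a step function, taking that value on $(u_{j-1},u_j]$. By monotonicity of $\psi$, this function is at least $\nu_l/2$ throughout one of the intervals $(t_l/2,t_l)$ and $(\bar u-t_l,\bar u-t_l/2)$. These intervals are disjoint across $l$, so
$$\sum_lt_l\min(\nu_l,1)^2\le16e\,\Lambda(v).\tag{S8}$$

Put $U=\min\{n,\max(1,\Lambda(v))\}$ and $L_U=\log(en/U)$. By (S7) and geometric summation, the levels with $t_l\le16eU$ contribute $\lesssim U^{1/3}L_U^{2/3}$ to $A$.

If any other level exists, then $U<n$, so $U\ge\Lambda(v)$. By (S8), $\nu_l<1$ at every such level. There are $\lesssim L_U$ of them, so (S8) and Hölder's inequality bound their contribution by the same order. Thus
$$A\lesssim\log n+U^{1/3}L_U^{2/3}.$$

Finally, suppose that $U\ge\lambda^{-3/2}$. Then $L_U\le1+\log(1+n\lambda^{3/2})$, and for any constant $C'$, Young's inequality gives
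$$C'U^{1/3}L_U^{2/3}\le\lambda U+(C')^{3/2}\lambda^{-1/2}L_U\le\lambda\Lambda(v)+O(\beta_n(\lambda)).$$
If instead $U=t\lambda^{-3/2}$ with $t<1$, then
$$U^{1/3}L_U^{2/3}\le\lambda^{-1/2}t^{1/3}\{1+\log(1+n\lambda^{3/2})+\log(1/t)\}\lesssim\beta_n(\lambda).$$
In both cases (S6) proves the lemma. ∎

## A4. Proofs of the upper bounds and Corollary 1

**Validity of $\tilde p$.** If $v\preceq v'$, the isotonic regression of $v'$ majorizes that of $v$. Since $h$ is concave, $\operatorname{Ent}(v')\le\operatorname{Ent}(v)$.

Mark exactly the units with $\tau_i>c$. Lemma A1 and (S3) give $w_{c,s}^{K_s,M_s-K_s}\preceq V_s$. So whenever $H_{\mathcal A,c}$ holds,
$$\tilde R\ge\prod_s\rho_s,\tag{S9}$$
where the $\rho_s$ are independent and defined as in Lemma A3.

For $t<1$ and each $\lambda$, that lemma and Markov's inequality give
$$\mathbb P\Big\{\Big(\prod_s\rho_s\Big)^{1-\lambda}e^{B(\lambda)}\le t\Big\}\le t .$$
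These events are lower tails of one random variable, so they are nested and their union also has probability at most $t$. Thus $\mathbb P\{G(\prod_s\rho_s)\le t\}\le t$, and (S9) proves validity.

**The bounds in Theorems 3(i), 4 and 5.** In stratum $s$, (S2) gives $\Lambda(w^{a,b})\le-\log\tilde r_{a,b}+\log(n_s+1)$. Lemma A4 then yields
$$-\log r_{a,b}\le-(1+\lambda)\log\tilde r_{a,b}+C_1\beta_{n_s}(\lambda),$$
with $C_1$ absolute. Summing at an allocation that attains $\tilde R$, we obtain
$$-\log R\le-(1+\lambda)\log\tilde R+C_1B(\lambda).$$
Take $\lambda\in\{1,1/2,\dots,1/n\}$. Since $(1-\lambda)/(1+\lambda)\ge1-2\lambda$,
$$R\le e^{-x}\ \Longrightarrow\ \tilde p\le\exp\{-(1-2\lambda)x+(C_1+1)B(\lambda)\}\qquad(x\ge0).\tag{S10}$$
Because $R\le q$ and $\tilde p$ is valid, the right side of (S10) also bounds $F(e^{-x})$.

Suppose that a valid monotone $p$-value is at most $e^{-x}$. Lemma A2 gives $R\le e^{-x}$ and $q\le e^{-x+B(\lambda)}$. Apply the bound on $F$ at $x-B(\lambda)$ when this is nonnegative, and use $p^*\le1$ otherwise. Also note that $n+1\le e^{B(\lambda)}$. It follows that $F(e^{-x})$, $p^*$ and $(n+1)\tilde p$ are all at most
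$$\exp\{-x+2\lambda x+(C_1+2)B(\lambda)\}.$$

It remains to choose $\lambda$. Put $y=x/S$ and $L=\log(en/x)\ge1$. If $y\le L$, then $\Psi_S(x)=x$, and the claims are trivial for $C\ge1$.

If $y>L$, take $\lambda=1/\lceil(y/L)^{2/3}\rceil$. Concavity of $m\mapsto\beta_m(\lambda)$ gives $B(\lambda)\le S\beta_{n/S}(\lambda)$. Moreover,
$$(n/S)\lambda^{3/2}\le Le^{L-1},\qquad\log(n/S+1)\le L+\log y\lesssim(yL^2)^{1/3}.$$
Hence $\lambda x+B(\lambda)\lesssim S(yL^2)^{1/3}=\Psi_S(x)$, as required. ∎

**Proof of Corollary 1.** The word $w_c$ decreases in the order $\preceq$ as $c$ increases, so $p^*$ is nondecreasing in $c$. Validity at the fixed value $c=\tau_{(k)}$ gives (i).

As $c$ varies, $\{i:\tau_i>c\}$ ranges over at most $n+1$ fixed sets. The right side of (S9) depends on $c$ only through this set, and it does not depend on $\mathcal A$. A union bound gives (ii). Part (iii) follows from Theorem 5. ∎

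## A5. Proofs of the lower bounds

**Lemma A5.** Suppose that $\epsilon\le\kappa\le1-\epsilon$, that $N=n-M\ge\epsilon n/2$, and that $C_\epsilon\le y\le c_\epsilon n$. There is a set $\mathcal G$ of words with
$$\mathbb P_M(W\in\mathcal G)\ge\exp\{-y+c_\epsilon\Psi_1(y)\}$$
such that every $w\in\mathcal G$ satisfies
$$\sum_{a,b}e^{-\epsilon(a+b-M)/2}\,r_{a,b}(w)\le e^{-y}.\tag{S11}$$
If $M=0$, then for each $w\in\mathcal G$ there is also a rank sum statistic $t$, with nondecreasing scores, such that $\mathbb E_0\exp\{t(W)-t(w)\}\le e^{-y}$.

*Proof. Step 1: a sufficient condition.* Let $w=1^Kv0^{M-K}$. Suppose that $v$ is cut into consecutive blocks whose means are nonincreasing and lie within $\epsilon^2/4$ of $\kappa$. In this proof, $\theta_i$ denotes the mean of the block containing position $i$, and $\Lambda=\sum_i\mathrm{KL}(\theta_i\|\kappa)$.

Let $Q$ be the law of independent Bernoulli$(\theta_i)$ letters. Then $Q(v)=e^\Lambda P_\kappa(v)$. By summation by parts, $Q(\xi)\ge Q(v)$ for every $\xi\succeq v$.

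Put $a'=a-K$, $b'=b-M+K$ and $d=a'_++b'_+$, where the subscript denotes the positive part. Initial ones and final zeros do not affect $D$. So by (S3), $D(w^{a,b})$ counts the words $\xi\succeq v$ that begin with $a'_+$ ones and end with $b'_+$ zeros.

All such words have the same total. Every atom of a sum of $N-d$ independent Bernoulli variables with means in $[\epsilon/2,1-\epsilon/2]$ is $\lesssim(N-d+1)^{-1/2}\le\sqrt{(1+d)/N}$. Therefore
$$D(w^{a,b})\lesssim\frac{\theta_1^{a'_+}(1-\theta_N)^{b'_+}}{Q(v)}\sqrt{\frac{1+d}N}.$$
Both $\theta_1/\kappa$ and $(1-\theta_N)/(1-\kappa)$ are at most $e^{\epsilon/4}$. Both $\kappa$ and $1-\kappa$ are at most $e^{-\epsilon}$. With (S2), these facts give
$$\begin{aligned}r_{a,b}(w)&\lesssim\sqrt{1+d}\;e^{-\Lambda}\,\kappa^{-a'}\theta_1^{a'_+}(1-\kappa)^{-b'}(1-\theta_N)^{b'_+}\\&\le\sqrt{1+d}\;e^{-\Lambda}\exp\{\epsilon(a'+b')/2-\epsilon(|a'|+|b'|)/4\}.\end{aligned}$$
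Since $a'+b'=a+b-M$, the left side of (S11) is at most $C_2e^{-\Lambda}$, where $C_2\ge1$ depends only on $\epsilon$.

If $M=0$, take $t(\xi)=\sum_i\xi_i\operatorname{logit}\theta_i$. Position one has the highest rank, so the scores are nondecreasing in the rank. After enlarging $C_2$ if necessary,
$$\mathbb E_0e^{t(W)-t(w)}=\frac{Q(\sum_i\xi_i=n_1)}{Q(v)\binom n{n_1}}\le C_2e^{-\Lambda}.$$
It therefore suffices to find enough words of this form with $\Lambda\ge y':=y+\log C_2$.

*Step 2: the blocks.* We choose $\eta\in(0,1/4]$ small in terms of $\epsilon$, and afterwards choose $c_\epsilon$ small and $C_\epsilon$ large. The constants hidden in $\lesssim$ do not depend on $\eta$. Put
$$L=\log(en/y),\qquad m=\max\{1,(y/L)^{1/3}\},\qquad I=\lfloor\eta\Psi_1(y)\rfloor .$$
Then $I/m\le\eta L$ and $Im^2\le\eta y$. For $1\le i\le I$, define
$$j_i=\big\lfloor(\eta N/m)e^{-i/m}\big\rfloor,\qquad\delta_0=2\sqrt{y/N},\qquad\delta_i=\delta_0+5\sum_{l\le i}j_l^{-1/2}.$$
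We have $\sum_ij_i\le\eta N$. Since $m^3\le y$,
$$\eta Ne^{-I/m}/m^3\gtrsim\eta(n/y)^{1-\eta}.$$
So $j_I/m^2$ is as large as we please once $c_\epsilon$ is small, and rounding down changes each $j_i$ by a factor of at most two. Geometric summation gives $\delta_i-\delta_0\lesssim m/\sqrt{j_i}$. Consequently,
$$\delta_I\le\epsilon^2/4,\qquad\sum_ij_i\delta_i^2\lesssim\eta y.\tag{S12}$$

Start $v$ with blocks of lengths $j_I,\dots,j_1$, in that order. Require the block of length $j_i$ to have mean in $(\kappa+\delta_{i-1},\kappa+\delta_i]$. This allows at least $4\sqrt{j_i}$ values for its number of ones. Divide the remaining positions into two further blocks, $A$ followed by $B$, with lengths $j_A,j_B\ge N/3$.

*Step 3: adjusting $\Lambda$.* Fix $K$ with $|K-\kappa M|\le\sqrt n$, and fix the counts in the first $I$ blocks. The *surplus* of a block is its number of ones minus $\kappa$ times its length. By (S12) and the Cauchy–Schwarz inequality, the total surplus $d_0$ of the first $I$ blocks satisfies $0\le d_0\lesssim\eta\sqrt{Ny}$.

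Let the surplus $d_A$ of block $A$ run in unit steps through its possible values in $[\sqrt n,j_A\delta_0]$. The surplus of block $B$ is then forced:
$$d_B=\kappa M-K-d_0-d_A\le0 .$$
All block means are therefore nonincreasing. The means of $A$ and $B$ are within $O(\sqrt{y/N})$ of $\kappa$, so Step 1 applies when $c_\epsilon$ is small.

We now use
$$2(\theta-\kappa)^2\le\mathrm{KL}(\theta\|\kappa)\le\frac{(\theta-\kappa)^2}{\kappa(1-\kappa)}.$$
At the smallest $d_A$, we get $\Lambda\lesssim\eta y+1$, so $\Lambda<y$ by the choice of $\eta$ and $C_\epsilon$. At the largest $d_A$, we get
$$\Lambda\ge2(j_A\delta_0-1)^2/j_A\ge8y/3-1>y'+1 .$$
A unit step in $d_A$ changes $\Lambda$ by $O(\sqrt{y/N})$, because the derivative is the difference between the logits of the two block means. Hence $\gtrsim\sqrt{N/y}$ values of $d_A$ give $\Lambda\in[y',y'+1]$. Let $\mathcal G$ consist of all the words obtained in this way.

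*Step 4: the probability of $\mathcal G$.* The CRE is a sequence of independent Bernoulli$(\kappa)$ assignments conditioned on their total, an event of probability $\lesssim n^{-1/2}$. By (S1), a given $K$ together with a given vector of block counts therefore has probability
$$\gtrsim\ \mathbb P\{\operatorname{Bin}(M,\kappa)=K\}\cdot\frac{\sqrt n}{N}\,e^{-\Lambda}\prod_{i\le I}(2j_i)^{-1/2}.$$
By Chebyshev's inequality, the permitted values of $K$ carry binomial mass at least $3/4$. Summing over all the choices gives
$$\mathbb P_M(W\in\mathcal G)\gtrsim y^{-1/2}(2\sqrt2)^Ie^{-y}\ge y^{-1/2}e^{I-y}.$$
Finally, $I\ge\eta\Psi_1(y)-1$ and $\Psi_1(y)\ge y^{1/3}$. For $C_\epsilon$ large, the probability is at least $\exp\{-y+\eta\Psi_1(y)/2\}$. ∎

**The lower bounds in Theorems 3 and 4.** Put $M=n-k$ and $y=x/S$. Choose integers $M_s$ with sum $M$ and $|M_s-Mn_s/n|<1$. After adjusting $c_\epsilon$ and $C_\epsilon$, Lemma A5 applies in every stratum, and $\log(en_s/y)\ge\frac12\log(en/x)$. The product $\mathcal G=\prod_s\mathcal G_s$ then has probability at least $\exp\{-x+c_\epsilon\Psi_S(x)\}$.

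Let $w\in\mathcal G$, and let $(M_s')$ be any allocation with $\sum_sM'_s\le M$. By (S11),
$$\prod_s\ \sum_{a+b=M'_s}r_{a,b}(w_s)\le\prod_se^{-y+\epsilon(M'_s-M_s)/2}\le e^{-x}.$$
The maximum of the left side over such allocations is $q(w)$. Thus $\mathcal G\subset\{q\le e^{-x}\}$, which proves (ii).

For (iii), take $M=0$ and a population with all effects equal to $c$. Both $H_{n,c}$ and $H^1_{n_1,c}$ hold. For $w\in\mathcal G$, add the statistics $t_s$ from Lemma A5. By independence and Markov's inequality, the resulting stratified rank sum test has $p$-value
$$\mathbb P\Big\{\sum_st_s(W_s)\ge\sum_st_s(w_s)\Big\}\le\prod_s\mathbb E_0e^{t_s(W_s)-t_s(w_s)}\le e^{-x}.$$
On the other hand, validity forces any $p$-value to be at least $\mathbb P(w_c\in\mathcal G)$ for some assignment with $w_c\in\mathcal G$. This proves (iii). ∎
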